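\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\ft{{\mathfrak t}}
\def\fa{{\mathfrak a}}
\def\su{{\mathfrak{su}}}
\def\cF{{\mathcal F}}
\def\hD{\widehat{D}}
\def\hO{\widehat{\Omega}}
\def\Aut{\operatorname{Aut}}
\def\Log{\operatorname{Log}}
\def\re{\operatorname{Re}}

\begin{document}
\title{Homogeneous Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded homogeneous Reinhardt domain is known to be a product of
balls. We determine all homogeneous Reinhardt domains in $\CC^n$.
The pseudoconvex ones are products of balls and copies of $\CC$ and
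$\CC^*$. In general, three further kinds of factors occur: indefinite
Hermitian cones, complements of coordinate subspaces in $\CC^l$, and
complements of certain real subgroups in $(\CC^*)^m$.
\end{abstract}

\maketitle

\section*{Introduction}

The objects of this paper are Reinhardt domains, that is, connected
open sets $D\subset\CC^n$ stable under the compact torus $T=(S^1)^n$.
Such a domain is {\em homogeneous} if its group $\Aut(D)$ of
holomorphic automorphisms is transitive. A basic problem,
see~\cite{SK}, is to list the homogeneous ones up to {\em algebraic
equivalence}, meaning up to biholomorphisms
$z\mapsto(c_1z^{\alpha^1},\dots,c_nz^{\alpha^n})$ with $c_j\in\CC^*$ and a
basis $\alpha^1,\dots,\alpha^n$ of $\ZZ^n$. The following is known:
\begin{itemize}
\item If $D$ is homogeneous and bounded, it is equivalent to a product
  of balls. This is due to Shimizu~\cite{Sh1}; see also~\cite{Su}
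  and~\cite{Kr}.
\item If $D$ is homogeneous, pseudoconvex and contained in
  $(\CC^*)^n$, then $D=(\CC^*)^n$. This is due to Shimizu and
  Kimura~\cite{SK}. Kimura has also studied the pseudoconvex case
  in~$\CC^3$, in a paper~\cite{Ki} that we could not consult.
\item There are homogeneous examples that are not pseudoconvex:
  complements of coordinate subspaces of codimension at least two,
  see~\cite{Wi}, and indefinite Hermitian cones, see~\cite{MN}.
\end{itemize}

We solve the problem in every dimension and with no assumption on $D$.
Put $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$. Our result is, see
Theorem~\ref{result}:

\begin{introthm}
A Reinhardt domain is homogeneous if and only if it is algebraically
equivalent to a product of domains of the following kinds:
\begin{enumerate}
\item[(A)] a ball $\{|z_1|^2+\dots+|z_m|^2<1\}\subset\CC^m$;
\item[(B)] a cone
  $\{|z_1|^2+\dots+|z_p|^2>|z_{p+1}|^2+\dots+|z_{p+q}|^2\}\subset\CC^{p+q}$
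  with $p\ge2$ and $q\ge1$;
\item[(C)] $\CC^l\setminus Z$, where $Z$ is a possibly empty union of
  coordinate subspaces of codimension at least two;
\item[(D)] $(\CC^*)^m\setminus\Log^{-1}(W_1\cup\dots\cup W_r)$, where
  $r\ge0$, the $W_j\subset\RR^m$ are rational linear subspaces of
  codimension at least two, and the sum of their annihilators
  $W_j^\perp$ is direct.
\end{enumerate}
\end{introthm}

The first example of kind (D) with $r>0$ is
$(\CC^*)^2\setminus(S^1)^2$. For pseudoconvex domains we obtain the
conjectured answer, of which~\cite{SK} proves a special case:

\begin{introcor}
A homogeneous pseudoconvex Reinhardt domain is algebraically equivalent
to a product of balls and copies of $\CC$ and $\CC^*$.
\end{introcor}

By~\cite{BBD}, a connected Stein manifold of dimension $n$ with an
effective action of $T$ by automorphisms is biholomorphic to a
Reinhardt domain. So the Corollary also lists the homogeneous
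manifolds of this class.

We indicate how the proof goes. The difficulty is that $\Aut(D)$ need
not be a Lie group, and that its one-parameter subgroups are not known
in advance to generate a transitive group. We therefore pass to local
quotients by invariant foliations, on which the complete vector fields
span a finite dimensional Lie algebra. There, conjugacy of Cartan
subalgebras controls all automorphisms near the identity, see
Section~\ref{section1}. In Section~\ref{section2} we identify the
relevant quotients with products of projective spaces and lift their
homogeneous coordinates to coordinates on~$D$. Section~\ref{section3}
applies this to the envelope of holomorphy, and Section~\ref{section4}
to the boundary of $D$ inside the envelope. Section~\ref{section5}
assembles the pieces.

Decomposing vector fields under $T$ is the method
of~\cite{Su},~\cite{Sh1} and~\cite{Kr}. The foliation of
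Section~\ref{section3} is a variant of Shimizu's Liouville
foliation~\cite{Sh2}, and the root computations of
Section~\ref{section2} follow the pattern of Demazure~\cite{De}.

\section{Vector fields and foliations}
\label{section1}

Until the end of Section~\ref{section4}, $D\subset\CC^n$ is a
homogeneous Reinhardt domain and $G=\Aut(D)$. In this section we attach
foliations to $D$ and describe how elements of $G$ near the identity
act transversally to them.

Let $D^*=D\cap(\CC^*)^n$ and $\Omega=\Log(D^*)$; both are connected.
Let $I$ be the set of indices $i$ such that $D$ meets $\{z_i=0\}$. We
need the following facts, see~\cite{JP}. The envelope of holomorphy of
$D$ is a Reinhardt domain $\hD$. We have $\hD^*=\Log^{-1}(\hO)$, where
$\hO$ is the convex hull of $\Omega$, and the other points of $\hD$
arise from those of $\hD^*$ by setting some coordinates $z_i$, $i\in I$,
to zero. The vectors $-e_i$, $i\in I$, are recession directions of
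$\hO$. Restriction $\mathcal O(\hD)\to\mathcal O(D)$ is an isomorphism
of Fr\'echet spaces, and automorphisms of $D$ extend to automorphisms
of~$\hD$.

With the topology of locally uniform convergence of $g$ and $g^{-1}$,
the group $G$ is Polish and acts continuously on $\hD$. Effros'
Theorem~\cite{Ef} states that a continuous transitive action of a
Polish group on a Polish space has open orbit maps. Thus $Uz$ is a
neighbourhood of $z$ for every $z\in D$ and every neighbourhood $U$ of
$1\in G$.

Let $\fg$ be the closed real span of the holomorphic vector fields on
$D$ that are complete in real time. It is $G$-stable, and
differentiating along flows shows that it is a Lie algebra. We regard
its elements as fields on $\hD$. For $v\in\CC^n$ put
$\partial_v=\sum v_iz_i\,\partial/\partial z_i$. Viewing exponents
$\alpha\in\ZZ^n$ as linear forms, we have
\begin{equation}\label{bracket}
[z^\alpha\partial_a,z^\beta\partial_b]
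=z^{\alpha+\beta}\partial_{\beta(a)b-\alpha(b)a}.
\end{equation}

Since $T\subset G$, there is a subspace $V_0\subset\RR^n$ such that
$\partial_v\in\fg$ if and only if $\re v\in V_0$. Call $(\alpha,v,w)$ a
{\em triple} if $\alpha\ne0$ and
$z^\alpha\partial_v+z^{-\alpha}\partial_w\in\fg$. Let
$\xi=\sum z^\alpha\partial_{v_\alpha}$ be the Laurent expansion of
$\xi\in\fg$. Integrating the $T$-translates of $\xi$ against real
trigonometric polynomials, we see that $\partial_{v_0}\in\fg$ and that
$(\alpha,cv_\alpha,\bar cv_{-\alpha})$ is a triple for all $\alpha\ne0$
and $c\in\CC$. As $\xi$ is holomorphic on $D$, every triple with
$v\ne0$ satisfies
\begin{equation}\label{regular}
i\in I,\ \alpha_i<0\quad\Longrightarrow\quad\alpha_i=-1,\ v\in\CC e_i.
\end{equation}

For $z\in\hD^*$ and $x=\Log z$, let $E(x)\subset\RR^n$ be the image of
$\{\xi(z);\;\xi\in\fg\}$ under the differential of $\Log$. It is
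spanned by $V_0$ and the real and imaginary parts of the vectors
\begin{equation}\label{eta}
e^{\alpha(x)}v+e^{-\alpha(x)}\bar w,\qquad(\alpha,v,w)\text{ a triple}.
\end{equation}

For a real subspace $W\subset\RR^n$, let $\cF_W$ be the foliation of
$(\CC^*)^n$ spanned by the $\partial_v$ with $v\in W_\CC$. Let $R(W)$ be
the set of $\alpha$ occurring in a triple $(\alpha,v,w)$ with
$v\notin W_\CC$, and let $N(W)\subset\RR^n$ be the common kernel of these
$\alpha$. We call $W$ {\em admissible} if $W\subset N(W)$.
By~\eqref{bracket}, this means that $\fg$ preserves $\cF_W$. Directly
from the definition, sums and intersections of admissible subspaces are
admissible, and $N(W)$ is admissible whenever $W$ is.

Let $W$ be admissible. In logarithmic coordinates $z=e^\zeta$, the
algebra $\fg$ projects onto a Lie algebra $\fg_W$ of vector fields on
the tube over $(\hO+W)/W$ in $\CC^n/W_\CC$. It contains the algebra
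$\ft_W$ of imaginary translations.

Fix a convex open set $\Omega_0$, relatively compact in $\hO$; it will
always be taken to contain the points under discussion. Each $g\in G$
close to $1$ lifts to a map $\tilde g(\zeta)=\zeta+f(e^\zeta)$ on
$\Omega_0+i\RR^n$, with $f$ holomorphic and small.

\begin{lemma}\label{foliation}
Such a $g$ preserves $\cF_W$ over $\Omega_0$ for every admissible $W$,
and so induces a map $g_W$ modulo $W_\CC$. Moreover, $\dim(E(x)+W)$ is
constant on $\Omega$.
\end{lemma}

\proof The holomorphic distribution $g^*\cF_W$ is preserved by
$g^*\fg=\fg$, hence by $T$. In logarithmic coordinates it is therefore
a constant subspace $S\subset\CC^n$. For $v\in S$ we have
$v+\partial_vf\in W_\CC$. The constant Laurent term gives
$v\in W_\CC$, so $S=W_\CC$.

It follows that $\dim(E+W)$ has the same value at $\Log z$ and at
$\Log gz$. By Effros' Theorem, it is locally constant on $\Omega$.
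\endproof

We say that an admissible $W$ is {\em of finite type} if $V_0\subset W$,
the set $R(W)$ is finite, and every triple with $w\in W_\CC$ has
$v\in W_\CC$. Then $\fg_W$ is finite dimensional, and in a triple the
classes of $v$ and $w$ modulo $W_\CC$ determine each other,
antilinearly. In particular $\fg_W\cap i\fg_W=0$.

\begin{prop}\label{straighten}
Let $W$ be of finite type. There are complete fields
$\xi_1,\dots,\xi_r$ such that each $g\in G$ close to $1$ has a
decomposition $g=g'h$, where
\begin{enumerate}
\item $h=h(s)=\exp(s_1\xi_1)\cdots\exp(s_r\xi_r)$, and $s\to0$ as
  $g\to1$,
\item $g'_W$ is a translation whose real part $b(g')$ lies in $N(W)/W$.
\end{enumerate}
\end{prop}

\proof Choose complete fields $\xi_j$ whose images span $\fg_W$, and
$H\in\ft_W$ on which no $\alpha\in R(W)$ vanishes. The centralizer of
$H$ in $\fg_W$ is $\ft_W$, and $\fg_W=\ft_W\oplus[H,\fg_W]$. Hence the
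map $\RR^r\times\ft_W\to\fg_W$, $(s,H')\mapsto h(s)^*H'$, is a
submersion at $(0,H)$.

By Lemma~\ref{foliation}, $g$ induces an automorphism of $\fg_W$ close
to the identity. So $g^*H=h(s)^*H'$ with $(s,H')$ close to $(0,H)$. Then
$g'=gh(s)^{-1}$ pulls $H$ back to $H'$, and thus preserves their common
centralizer $\ft_W$. Consequently $g'_W$ is affine. It differs from the
identity by a periodic map, so it is the translation by some $\omega$.

Take a triple with $v\notin W_\CC$ and put $c=e^{\alpha(\omega)}$. Then
$\fg_W$ contains both $cz^\alpha\partial_v+c^{-1}z^{-\alpha}\partial_w$
and $cz^\alpha\partial_v+\bar cz^{-\alpha}\partial_w$. This forces
$|c|=1$, that is, $\alpha(\re\omega)=0$. \endproof

\section{Projective quotients}
\label{section2}

Here we determine $\fg_W$ when $W$ is of finite type and $N(W)=W$. A
{\em block} is a dominant map
$\pi=[\mu_0:\dots:\mu_m]\colon(\CC^*)^n\to\PP^m$, $m\ge1$, given by
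Laurent monomials, under which $\fg$ projects onto $\su(Q)$ for a
nondegenerate diagonal Hermitian form $Q$. We ignore the order of the
$\mu_j$. Let $M(\pi)$ be the real span of the exponents of the
$\mu_j/\mu_l$. Its annihilator is admissible. Recall that the orbits of
$SU(Q)$ in $\PP^m$ are the nonempty sets among $\{Q>0\}$, $\{Q=0\}$ and
$\{Q<0\}$.

\begin{prop}\label{structure}
Let $W$ be of finite type with $N(W)=W$. Then there are blocks
$\pi_1,\dots,\pi_s$ with forms $Q_1,\dots,Q_s$ such that
$W^\perp=\bigoplus M(\pi_j)$ and $\fg$ projects onto
$\bigoplus\su(Q_j)$.
\end{prop}

\proof We work modulo $W_\CC$. The algebra $\fh=\fg_W\oplus i\fg_W$ is
the direct sum of $\fh_0=\{\partial_v\}$ and of spaces $\fh_\alpha$ of
fields $z^\alpha\partial_a$, where $\alpha\in R(W)$. These $\alpha$,
which we call roots, span $W^\perp$. Conjugation with respect to
$\fg_W$ exchanges $\fh_\alpha$ and $\fh_{-\alpha}$.

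First we show that $\fh$ is semisimple. Otherwise, the derived series
of its radical yields an abelian ideal $\fa\ne0$ stable under
conjugation. Let $z^\alpha\partial_a$ and $z^\beta\partial_b$ be nonzero
elements of $\fa$. We claim that $\alpha(b)=0$. If not,
\eqref{bracket} shows that $a$ and $b$ are proportional, so
$\alpha(a)\ne0$. There is a nonzero $z^{-\alpha}\partial_{a'}\in\fa$, and
\eqref{bracket} gives $\alpha(a)a'+\alpha(a')a=0$. Applying $\alpha$ we
get $\alpha(a')=0$ and then $a'=0$. This proves the claim.

Now fix a nonzero $z^\alpha\partial_a\in\fa$, and choose a nonzero
$z^\beta\partial_b\in\fh$ with $\beta(a)\ne0$. By the claim,
$\alpha(a)=0$ and $\alpha+\beta$ is not a weight of $\fa$. So the two
fields commute: $\beta(a)b=\alpha(b)a$. Then $b\in\CC a$, hence
$\alpha(b)=0$, hence $b=0$. This is a contradiction.

Thus $\fh$ is semisimple with Cartan subalgebra $\fh_0$, and
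$\fh_\alpha=\CC z^\alpha\partial_{a_\alpha}$. As $\alpha$ does not vanish
on $[\fh_\alpha,\fh_{-\alpha}]$, we can normalize $\alpha(a_\alpha)=-1$.
The coroot is then $\alpha^\vee=a_{-\alpha}-a_\alpha$. For any two roots
we claim
\begin{equation}\label{values}
\beta(a_\alpha)\in\{-1,0,1\},\qquad
\beta(a_\alpha)=-1\iff a_\beta=a_\alpha.
\end{equation}
Put $\nu=\beta(a_\alpha)$. Applying the nilpotent operator
$\operatorname{ad}(z^\alpha\partial_{a_\alpha})$ $k$ times to
$z^\beta\partial_{a_\beta}$, we get $z^{\beta+k\alpha}\partial_b$ with
$b\equiv\nu(\nu-1)\cdots(\nu-k+1)a_\beta$ modulo $a_\alpha$. So $\nu$ is
a nonnegative integer unless $a_\beta\in\CC a_\alpha$. In the latter
case $a_\beta=-a_\alpha/\nu$ and $b=(\nu+1)\nu\cdots(\nu-k+2)a_\beta$.
Then $\nu$ is an integer, and by symmetry so is $1/\nu$. In both cases
$\nu$ is an integer $\ge-1$, with equality exactly for
$a_\beta=a_\alpha$. Applying this to $-\beta$ as well
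gives~\eqref{values}.

Let $\fk$ be a simple ideal of $\fh$. Choose a root $\alpha$ of $\fk$,
put $a=a_\alpha$, and let $\beta_1,\dots,\beta_m$ be the roots of $\fk$
with $\beta_j(a)=-1$. Then $a_{\beta_j}=a$. The vectors
$a_{-\beta_j}=a+\beta_j^\vee$ differ from each other and from $a$, so
\eqref{values} gives $\beta_l(a_{-\beta_j})=\delta_{lj}$. Put
$t_j=z^{\beta_j}$ and $\pi=[1:t_1:\dots:t_m]$. Under $\pi$, the chosen
generators of $\fh_{-\beta_j}$ and $\fh_{\beta_j}$ project to
$$
\partial/\partial t_j\quad\text{and}\quad-t_j\mathcal E,
\qquad\text{where }\mathcal E=\textstyle\sum_l t_l\,\partial/\partial t_l.
$$
These root spaces span the eigenspaces of
$\operatorname{ad}\partial_a$ on $\fk$ for the nonzero eigenvalues. They
generate an ideal, hence all of $\fk$. So $\fk$ projects isomorphically
onto the algebra $\mathfrak{sl}_{m+1}$ of vector fields on $\PP^m$.

The other simple ideals project to zero. Indeed, let $\gamma$ be one of
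their roots and $\beta=\beta_j$. If $\beta(a_\gamma)\ne0$, then
$[\fh_\gamma,\fh_{\pm\beta}]=0$ shows that $a_{\pm\beta}$, and hence
$\beta^\vee$, are multiples of $a_\gamma$. This contradicts
$\gamma(\beta^\vee)=0$.

Finally, $\fk$ is stable under conjugation. The image of its real form
$\fk\cap\fg_W$ contains the fields
$c\,\partial/\partial t_j+\bar c\,\varepsilon_jt_j\mathcal E$ for all
$c\in\CC$ and certain $\varepsilon_j\in\CC^*$. The bracket of those with
$c=1$ and $c=i$ is
$-2i\varepsilon_j(\mathcal E+t_j\,\partial/\partial t_j)$. It comes from
$\ft_W$, so $\varepsilon_j$ is real. These fields then generate $\su(Q)$
for $Q=|t_0|^2+\sum\varepsilon_j|t_j|^2$. Letting $\fk$ run through the
simple ideals, we obtain the assertion. \endproof

Next we lift the coordinates of $\PP^m$ to $D$. By a {\em unit} we mean
a Laurent monomial in the $z_i$ with $i\notin I$.

\begin{prop}\label{blocks}
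After multiplying the coordinates $z_i$, $i\in I$, by suitable units and
constants, every block has one of the following forms, with
$z_J=(z_i)_{i\in J}$ and $J\subset I$:
\begin{enumerate}
\item {\em ball type:} $\pi=[1:z_J]$, $Q=1-\|z_J\|^2$, and $Q>0$ on
  $\hD$,
\item {\em cone type:} $\pi=[z_J]$ and $Q=\sum_{i\in J}\pm|z_i|^2$.
\end{enumerate}
The sets $J$ of distinct blocks are disjoint.
\end{prop}

\proof Write a block as $[\mu_0:\dots:\mu_m]$ in such a way that for
each $i\in I$ the least exponent of $z_i$ in the $\mu_j$ is zero. Let
$t_0,\dots,t_m$ be homogeneous coordinates. Comparing Laurent terms,
we find for $j\ne l$ a triple $(\alpha,v,w)$ such that
$z^\alpha=\mu_j/\mu_l$ and $z^\alpha\partial_v$ projects to
$t_j\,\partial/\partial t_l$.

Suppose that $z_i$, $i\in I$, divides $\mu_l$, and choose $j$ such that
it does not divide $\mu_j$. By~\eqref{regular}, $z_i$ divides $\mu_l$
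just once and $v\in\CC e_i$. So $\partial_{e_i}$ projects to a multiple
of $t_l\,\partial/\partial t_l$, which means that $z_i$ divides no other
$\mu_j$. Again by~\eqref{regular}, $\mu_l$ is not divisible by two such
variables. Thus each $\mu_j$ is a unit or a unit times one variable,
and these variables are distinct.

Suppose that $z_i$ divides both $\mu_l$ and a component $\mu'_{l'}$ of
a second block $\pi'$. Each $(\mu_j/\mu_l)\partial_{e_i}$ with $j\ne l$
is a Laurent term of an element of $\fg$, and its projection under
$\pi'$ is nonzero. Hence $\mu_j/\mu_l$ is a quotient of two components
of $\pi'$, necessarily with denominator $\mu'_{l'}$. By symmetry
$\pi=\pi'$.

We can therefore take the $\mu_j$ that are not units as new
coordinates, for all blocks at once, and rescale them. If no $\mu_j$ is
a unit, we get the cone type. Otherwise we arrange $\mu_0=1$
beforehand. Then $\pi$ is holomorphic on $\hD$. The images of the
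complete fields span $\su(Q)$, so $\pi(\hD)$ is stable under $SU(Q)$. It
contains an open orbit, say $\{Q>0\}$, and misses $\{t_0=0\}$. Thus $Q$
is negative definite on $\{t_0=0\}$, and this orbit is a ball. It meets
the other coordinate hyperplanes, so $\mu_1,\dots,\mu_m$ are not units.
Now $\pi(\hD)$ is open and does not contain $\{Q<0\}$, so it equals the
ball. \endproof

From now on we use the coordinates of Proposition~\ref{blocks}.

\section{The envelope of holomorphy}
\label{section3}

The aim of this section is the following statement. Since $D=\hD$ for
pseudoconvex $D$, it contains the Corollary of the introduction.

\begin{prop}\label{envelope}
The envelope $\hD$ is the product of the balls $\{\|z_J\|<1\}$ belonging
to the blocks of ball type and of copies of $\CC$ and $\CC^*$.
\end{prop}

\proof Let $L$ be the largest linear subspace with $\hO+L=\hO$. We shall
show that Proposition~\ref{structure} applies to $L$.

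Let $\kappa(x;v)$ be the length of $\partial_v$, at a point over
$x\in\hO$, in the Kobayashi--Royden pseudometric of $\hD$. Analytic discs
in $\hD$ can be multiplied by exponentials of $L_\CC$-valued functions,
so $\kappa$ depends only on $x$ modulo $L$ and $v$ modulo $L_\CC$. By the
Trotter product formula, a local flow of an element of $\fg$ is a
locally uniform limit of elements of $G$, compare~\cite[Section~4.8]{Fo}.
The pseudometric is upper semicontinuous~\cite{Ro}. Hence such a flow
does not decrease it, and reversing time we see that it preserves it.

We need a lower bound. Let $\lambda$ be a nonzero linear form with
$c=\sup_{\hO}\lambda<\infty$; these forms span $L^\perp$. We have
$\lambda_i\ge0$ for $i\in I$. Let $\delta>0$ be a lower bound for the
positive $\lambda_i$, and put $\rho=c-\lambda(x)$. We claim
\begin{equation}\label{estimate}
|\lambda(v)|\le2\rho\,e^{\rho/\delta}\,\kappa(x;v).
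\end{equation}
Let $\varphi$ map the unit disc holomorphically to $\hD$, with
$\Log\varphi(0)=x$. The function
$u=\sum_{\lambda_i\ne0}\lambda_i\log|\varphi_i|-c$ is subharmonic and
nonpositive. It is harmonic except for logarithmic poles of weight at
least $\delta$. Comparison with the Green function gives
$-\rho\le\delta\log|\tau|$ for each pole $\tau$. So $u$ is harmonic on
the disc of radius $e^{-\rho/\delta}$, and Harnack's inequality gives
$|\nabla u(0)|\le2\rho e^{\rho/\delta}$. This proves~\eqref{estimate}.

In particular, the null spaces of $\kappa$ form the foliation $\cF_L$,
so $L$ is admissible. On the quotient tube, $\kappa$ is locally
comparable to the Euclidean metric. Suppose that $\xi\in\fg_L$ vanishes
to second order at a point. Its flow preserves a small ball around that
point for the length metric of $\kappa$, and this ball is a bounded
domain. Cartan's uniqueness theorem gives $\xi=0$. Hence $\fg_L$ is
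finite dimensional, and $R(L)$ is finite.

Now let $v\in\CC^n$ with $\re v\notin L$. The line $x+\RR\re v$ leaves
$\hO$ at some point. Applying~\eqref{estimate} to a supporting form at
that point, we see that $\kappa(\,\cdot\,;v)$ is unbounded on a bounded
segment of the line. For $v\in V_0$, however, it is constant along the
line. So $V_0\subset L$. For a triple with $w\in L_\CC$, all complex
multiples of $z^\alpha\partial_v$ lie in $\fg_L$. They commute, so
$e^{\alpha(x)}\kappa(x;v)$ is constant in the directions $\re(cv)$,
$c\in\CC$. Hence $v\in L_\CC$. Thus $L$ is of finite type.

Let $v\in N(L)$. Modulo $L_\CC$, the field $\partial_v$ commutes with
$\fg_L$ and with translations. By Proposition~\ref{straighten} and
Effros' Theorem, $\kappa(x;v)$ is locally constant, hence constant, on
$\Omega$. For each $\lambda$ as above, $\rho$ takes arbitrarily small
values on $\Omega$. So~\eqref{estimate} gives $\lambda(v)=0$. This proves
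$N(L)=L$.

Proposition~\ref{structure} now gives $L^\perp=\bigoplus M(\pi_j)$. If
some $\pi_j=[z_J]$ were of cone type, $\sum_{i\in J}e_i$ would lie in
$L$. As the $-e_i$ are recession directions, each $e_i$, $i\in J$, would
lie in $L$, contrary to $M(\pi_j)\subset L^\perp$. So all $\pi_j$ are of
ball type. Every block of ball type occurs, because its coordinates are
bounded on $\hD$. It follows that $\hD$ is the product of copies of
$\CC$ and $\CC^*$ with a domain $B$ in the product of the balls. Since
$B$ is stable under $\prod SU(Q_j)$, it is the whole product. \endproof

\section{Boundary points}
\label{section4}

We now locate the boundary of $\Omega$ inside $\hO$. A {\em wall} is an
affine subspace $x+W$ with $x\in\hO$ such that $W$ is maximal among the
proper admissible subspaces, $N(W)=W$, and $E(x)\subset W$.

\begin{prop}\label{boundary}
Let $z\in\hD^*$ and $x=\Log z\in\partial\Omega$. Then $x$ lies on a
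wall, or $Q(z_J)=0$ for some block of cone type.
\end{prop}

\proof The letter $U$ denotes small open neighbourhoods of $1\in G$.
Call an admissible subspace $W$ {\em full} if $\Log(Uz)+W$ is a
neighbourhood of $x$ for every $U$. The zero subspace is not full,
because $Uz$ misses $D$. Fix an admissible $W$ that is not full and is
maximal with this property. Put $E_W=E+W$.

By Nagano's Theorem~\cite{Na}, a Lie algebra of real analytic vector
fields has a unique maximal analytic integral manifold through each
point. Those of $\fg_W$ are stable under imaginary translations. So
through each $y\in\hO$ there passes a germ $F_y$ of an analytic
submanifold whose tangent spaces are given by $E_W$. We call it the
{\em $W$-leaf}. Write $z=e^\zeta$. The values of the complete fields at
$z$ span those of $\fg$, so composing flows we obtain:
\begin{enumerate}
\item[$(*)$] For every $U$, the points $g_W(\zeta)$, $g\in U$, cover a
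  neighbourhood of $\zeta$ in its integral manifold. In particular,
  $\Log(Uz)+W$ contains the germ $F_x$.
\end{enumerate}
Since $W$ is not full, this gives $E_W(x)\ne\RR^n$.

\smallskip
{\em Step 1.} Let $\Lambda(y)\supset W+V_0$ be the space of vectors
tangent to $F_y$ at all of its points. We show that $\Lambda(y)=W$ for
all $y\in\Log(Uz)$.

The space $\Lambda(y)$ is admissible. Indeed, take a triple and
$\ell\in\Lambda(y)$ with $\alpha(\ell)\ne0$. The tangent space of $F_y$
is constant along lines of direction $\ell$, and its complexification
contains the vectors~\eqref{eta}. So it contains $v$, and
$v\in\Lambda(y)_\CC$. For $y=\Log gz$, the map $g$ carries the germ of
$\Log^{-1}F_x$ at $z$ to that of $\Log^{-1}F_y$ at $gz$. By
Lemma~\ref{foliation} it preserves $\cF_{\Lambda(x)}$ and
$\cF_{\Lambda(y)}$. Hence $\Lambda(y)=\Lambda(x)=:\Lambda$.

Suppose that $\Lambda\ne W$, so that $\Lambda$ is full. Given $U$, choose
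$U_1$ with $U_1U_1\subset U$. By $(*)$ there is $\epsilon>0$ such that
the $h_W(\zeta)$, $h\in U_1$, include the classes of all $\zeta+\ell$
with $\ell\in\Lambda_\CC$ and $|\ell|<2\epsilon$. For $g$ in a small
enough $U_2\subset U_1$, the map
$\ell\mapsto\tilde g(\zeta+\ell)-\tilde g(\zeta)$ sends this ball into
$\Lambda_\CC$ and is close to the identity. So its image contains the
ball of radius $\epsilon$. Therefore
$$
\Log(Uz)+W\supset\Log(U_2z)+\{\ell\in\Lambda;\;|\ell|<\epsilon\}.
$$
We may assume that $\Log(U_2z)$ lies within $\epsilon/2$ of $x$. As
$\Lambda$ is full, the right hand side is then a neighbourhood of $x$.
So $W$ is full, a contradiction.

\smallskip
{\em Step 2.} Fix $U$ as in Step~1, and let $x+A$ be the affine hull of
$\Log(Uz)+W$. We show that $x+W$ is a wall if $A\ne\RR^n$.

Since $U$ is open, $E(y)\subset A$ for all $y\in\Log(Uz)$. Consider a
triple with $v\notin A_\CC$. Then $\alpha$ vanishes on $W$, and
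$e^{2\alpha(y)}v+\bar w\in A_\CC$ shows that $\alpha$ is constant on
$\Log(Uz)$. So $A$ is admissible. No proper admissible subspace
containing $A$ is full. Hence $A=W$, and $W$ is maximal among the proper
admissible subspaces.

It remains to exclude $N(W)=\RR^n$. In that case $R(W)$ is empty, $W$ is
of finite type and $\fg_W=\ft_W$. By Proposition~\ref{straighten}, $g_W$
is a translation for every $g$ close to $1$. Its real part vanishes,
because $\Log gz\in x+W$. This contradicts Effros' Theorem at a point
of~$D^*$.

\smallskip
{\em Step 3.} From now on let $A=\RR^n$. We show that $W$ is of finite
type.

By Step~1 we have $V_0\subset W$. If a triple has $w\in W_\CC$,
then~\eqref{eta} gives $v\in\Lambda(x)_\CC=W_\CC$. Suppose that there is
an infinite sequence of triples $(\alpha^j,v_j,w_j)$ with distinct
$\alpha^j$ and with $v_j,w_j\notin W_\CC$. Working modulo $W_\CC$, we may
assume that $v_j/|v_j|$ and $\bar w_j/|w_j|$ converge to unit vectors
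$v'$ and $w'$.

Choose $y_0,\dots,y_d\in\Log(Uz)$ that affinely span $\RR^n/W$. By
Step~1 and analyticity, we can move each $y_k$ slightly within its leaf
so that neither $v'$ nor $w'$ lies in $E_W(y_k)_\CC$. The two summands
of~\eqref{eta} have the same distance from this subspace. Hence
$e^{2\alpha^j(y_k)}|v_j|/|w_j|$ has a finite positive limit for each $k$.
So all $\alpha^j(y_k-y_0)$ are bounded. This is impossible for
infinitely many lattice points $\alpha^j\in W^\perp$.

\smallskip
{\em Step 4.} We show that $N=N(W)$ equals $W$.

Otherwise $N$ is full. By Proposition~\ref{straighten}, $\Log(Uz)$ lies
in the $N$-leaf through $x$. So this leaf is open, that is,
$E_W(x)+N=\RR^n$. For $v\in N$, the field $\partial_v$ commutes with
$\fg_W$. Thus, if $v$ is tangent to $F_x$ at $x$, it is tangent
everywhere along $F_x$. By Step~1 we get $E_W(x)\cap N=W$.

Consequently, addition $(F_x/W)\times(N/W)\to\RR^n/W$ is a local
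diffeomorphism at $(x,0)$. Let $\phi$ be the second component of its
inverse. Translations by $N$ preserve $E_W$, so the fibres of $\phi$ are
$W$-leaves. For $z'$ near $z$ and $g=g'h$ as in
Proposition~\ref{straighten}, it follows that
$$
\phi(\Log gz')=\phi(\Log z')+b(g').
$$
We can take $z'\in D$. Effros' Theorem then shows that, for every $U_1$,
the vectors $b(g')$ with $g'\in U_1$ cover a neighbourhood of $0$ in
$N/W$. Now let $g'$ and $h$ vary independently in $U_1$. By $(*)$, the
points $\Log(g'hz)\equiv\Log(hz)+b(g')$ cover a neighbourhood of $x$
modulo $W$. So $W$ is full, a contradiction.

\smallskip
Proposition~\ref{structure} now applies to $W$. Since $E_W(x)\ne\RR^n$,
we have $Q_j(\pi_j(z))=0$ for one of its blocks. This block is of cone
type, because $z\in\hD$. \endproof

\begin{prop}\label{walls}
There are only finitely many walls $x_j+W_j$, and they miss $\Omega$.
Each $W_j$ is rational, has codimension at least two, and contains the
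$e_i$ with $i\in I$. The sum of the $W_j^\perp$ is direct.
\end{prop}

\proof Let $x+W$ be a wall. Then $W=N(W)$ is rational. By~\eqref{eta},
$E(y)\subset W$ holds if and only if $\alpha(y)=\alpha(x)$ for all
$\alpha\in R(W)$, that is, if and only if $y\in x+W$. So $W$ determines
the wall, and the wall misses $\Omega$ by Lemma~\ref{foliation}. It meets
the convex hull of the connected set $\Omega$, so it is not a
hyperplane.

Let $i\in I$ and $W'=W+\RR e_i\ne\RR^n$. If a triple has
$v\notin W'_\CC$, then also $w\notin W'_\CC$, because
$e^{2\alpha(x)}v+\bar w\in W_\CC$. Applying~\eqref{regular} to
$\pm\alpha$ gives $\alpha_i=0$. So $W'$ is admissible, and $W'=W$ by
maximality.

Let $W_1,\dots,W_r$ belong to distinct walls. For $j\ne k$, maximality
gives $W_j+W_k=\RR^n$, so $R(W_j)$ and $R(W_k)$ are disjoint. Take a
triple with $v\notin(W_j)_\CC$. Then $v\in(W_k)_\CC$ for all $k\ne j$.
Hence the admissible subspace $W'_j=\bigcap_{k\ne j}W_k$ is not
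contained in $W_j$, and $W_j+W'_j=\RR^n$. This says that the sum of the
annihilators is direct. In particular $r\le n/2$. \endproof

\section{Proof of the classification}
\label{section5}

What is left is to treat the coordinate hyperplanes, and to check that
the domains in our list are homogeneous.

\begin{thm}\label{result}
A Reinhardt domain $D\subset\CC^n$ is homogeneous if and only if it is
algebraically equivalent to a product of domains of the kinds
{\rm(A)}, {\rm(B)}, {\rm(C)} and {\rm(D)}.
\end{thm}

\proof Let $D$ be homogeneous. Consider a block of cone type with
indefinite $Q$. Lemma~\ref{foliation}, applied to the annihilator of
$M(\pi)$, shows that $Q$ has no zero on $D^*$. So we may assume $Q>0$ on
$D^*$. An indefinite form has no local minimum, so $Q>0$ on $D$. At
least two signs in $Q$ are positive, because $D$ meets each hyperplane
$\{z_i=0\}$ with $i\in J$. Thus $\{Q>0\}$ is of kind (B).

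By Proposition~\ref{walls}, the equations of the walls involve only the
coordinates with $i\notin I$, and the walls have a common point.
Rescaling these coordinates, we move this point to the origin. The
walls then define a domain $P_0$ of kind (D) in these coordinates.

Let $P\subset\hD$ be the product of the balls of
Proposition~\ref{envelope}, the above cones, the domain $P_0$, and the
space $\CC^l$ of the remaining coordinates. Since $D$ is open and
$\Omega$ misses the walls, $D\subset P$. The set $\Log(P^*)$ is
connected, and by Proposition~\ref{boundary} it does not meet
$\partial\Omega$. Hence $D^*=P^*$, and $Y=P\setminus D$ lies in the union
of the coordinate hyperplanes.

We claim that $Y$ is $G$-stable. The set $\hD\setminus P$ is the closure
in $\hD$ of a union of $T$-orbits in $(\CC^*)^n$, and no open piece of
such an orbit lies in a nowhere dense analytic set. So $Y$ consists
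exactly of those points of $\hD\setminus D$ near which $\hD\setminus D$
is contained in a nowhere dense analytic set. This proves the claim.
Hence $P$ is $G$-stable as well.

Let $Z\subset\hD$ be the common zero set of all holomorphic functions
vanishing on $Y$. It is a proper $G$-stable analytic subset, so it
misses the orbit $D$. Thus $D=P\setminus Z$. Being $T$-stable, $Z$ is
cut out by monomials, and its irreducible components are intersections
of $\hD$ with coordinate subspaces. Each component $Z'$ meets $Y$, by the
definition of $Z$, and is stable under the flows of complete fields.

Suppose that a coordinate of one of the balls or cones vanishes on
$Z'$, and let $\pi$ be the corresponding block. Then $\pi(Z'\cap P)$ is a
nonempty $SU(Q)$-stable subset of a hyperplane in $\PP^m$, which is
impossible. So the equations of $Z$ involve only the coordinates of
$\CC^l$. By the definition of $I$, no component is a hyperplane.
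Therefore $D$ is a product of the required form.

We turn to the converse. Balls are homogeneous, and
$\RR_{>0}\times U(p,q)$ is transitive on a cone of kind (B). On a domain
$\CC^l\setminus Z$ of kind (C), the torus $(\CC^*)^l$ acts. Take a point
of the domain, and let $S$ be the set of indices of its nonzero
coordinates. The monomial $\prod_{j\in S}z_j$ vanishes on $Z$. Adding it
to every $z_i$ with $i\notin S$ is an automorphism that fixes $Z$
pointwise and moves the point into $(\CC^*)^l$.

Finally, consider a domain of kind (D). It is connected, and we may
assume $r\ge1$. Put $W'_j=\bigcap_{k\ne j}W_k$, so that
$W_j+W'_j=\RR^m$ and $\sum_jW'_j=\RR^m$. For
$\alpha\in W_j^\perp\cap\ZZ^m$, $a\in W'_j\cap\ker\alpha$ and $c\in\CC$,
consider the map
$$
u\mapsto u\cdot\exp\bigl((cu^\alpha-\bar cu^{-\alpha})\,a\bigr).
$$
It leaves $u^\alpha$ unchanged, so it is an automorphism of
$(\CC^*)^m$, with inverse given by $-c$. It moves $x=\Log u$ by a real
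multiple of $a$. This multiple is zero if $\alpha(x)=0$, and otherwise
takes every value as $c$ varies. In particular, each $\Log^{-1}(W_k)$ is
preserved.

If $x\notin W_j$, there are two linearly independent such $\alpha$ with
$\alpha(x)\ne0$, because $\dim W_j^\perp\ge2$. They remain independent on
$W'_j$, so their kernels in $W'_j$ span $W'_j$. Hence these automorphisms
and $T$ generate a group all of whose orbits in the domain are open.
By connectedness there is only one orbit. \endproof

\end{document}
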